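\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\QED}{\emph{Q.E.D.}\par\medskip}
\def\bR{{\mathbb R}} \def\bC{{\mathbb C}} \def\bZ{{\mathbb Z}} \def\bB{{\mathbb B}}
\def\ri{{\mathrm i}} \def\Op{{\mathrm{Op}}} \def\WF{{\mathrm{WF}}}
\def\cO{{\cal O}} \def\cP{{\cal P}} \def\cR{{\cal R}} \def\cS{{\cal S}}
\def\cE{{\cal E}} \def\cL{{\cal L}} \def\cM{{\cal M}}
\def\sH{{\mathsf H}} \def\sI{{\mathsf I}} \def\sZ{{\mathsf Z}} \def\sfp{{\mathsf p}}
\def\h{\hbar}

\begin{document}

\begin{center}
{\Large\bf Semiclassical interpretation of trigonometric\\[3pt] Ruijsenaars duality for reduced root systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The expansion in Macdonald polynomials is studied as $q\to1$, with the parameters $t$ bounded away from $1$ and with degrees up to order $1/|\log q|$. For every reduced irreducible root system this expansion is shown to be a semiclassical Fourier integral operator, to all orders in Planck's constant and uniformly down to degree zero. The underlying canonical transformation is a global action-angle map of the classical trigonometric Ruijsenaars-Schneider system onto $\bC^r$. It is extracted from the bispectral identities, without Lax matrices or symplectic reduction, and in type $A$ it is Ruijsenaars' duality map. Plancherel-Rotach asymptotics of the polynomials and the local limit of their Christoffel-Darboux kernels follow.
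\end{abstract}

\section{Introduction}

The relativistic many-body systems found by Ruijsenaars and Schneider \cite{RS} come in dual pairs, and this is known in two senses. Classically, there is a symplectomorphism that exchanges particle positions and action variables. For the trigonometric system of type $A$ it was constructed by Ruijsenaars \cite{R95}, who had to complete the dual phase space to make the map bijective. Feh\'er and Klim\v c\'\i k \cite{FK} explained both the map and the completion by reducing the Heisenberg double of $U(n)$. Quantum mechanically, the eigenfunctions are the Macdonald polynomials \cite{M1}, which obey difference equations in their degree as well as in their argument. Cherednik \cite{C1,C2} established this bispectral property for all reduced root systems.

The paper \cite{FK} ends with the problem of relating the bispectral property to the classical picture. On the algebraic side such relations are supplied by quantum groups \cite{EK} and by the $q=1$ double affine Hecke algebra \cite{Ob}. We address the analytic side: \emph{is the unitary transform defined by the Macdonald polynomials a quantization of the real, globally defined duality map?} The question makes sense beyond type $A$. Classical dualities for certain $BC_n$ systems have been obtained by reduction \cite{FG,FM}, but those constructions do not cover the exceptional root systems.

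Let $R\subset\bR^r$ be a reduced irreducible root system of rank $r$, with Weyl group $W$, simple roots $\alpha_j$ and fundamental weights $\varpi_j$. Fix $W$-invariant couplings $g_\alpha>0$ and put $\rho_g=\frac12\sum_{\alpha>0}g_\alpha\alpha=\sum_j g_{\alpha_j}\varpi_j$. The phase space is the cotangent bundle of the open alcove,
\be
P=T^*Q,\qquad Q=\{x\in\bR^r\mid 0<(\alpha,x)<2\pi,\ \forall\alpha>0\}.
\ee
Let $\cO$ be the set of coroots of the long roots (all roots count as long if $R$ is simply laced). Define
\be
c_\alpha(x)=\cosh\frac{g_\alpha}2+\ri\sinh\frac{g_\alpha}2\cot\frac{(\alpha,x)}2,
\qquad v_\nu=\prod_{\alpha\in R,\ (\alpha,\nu)>0}c_\alpha^{(\alpha,\nu)} .
\ee
The classical Hamiltonian that we use is
\be
H(x,p)=\sum_{\nu\in\cO}\Bigl(|v_\nu(x)|\cosh(\nu,p)-\Re\, v_\nu(x)+\cosh(\nu,\rho_g)\Bigr).
\label{H}\ee
For $A_{n-1}$ this is ${\rm tr}\,L\,{\rm tr}\,L^{-1}-n$, where $L$ is the Ruijsenaars-Schneider Lax matrix. The dual phase space will be $\hat P=\bC^r$, carrying the functions
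\be
I_j=|z_j|^2,\qquad \xi(I)=\rho_g+\sum_jI_j\varpi_j,\qquad
\hat H(I)=\sum_{\nu\in\cO}\cosh(\nu,\xi(I)).
\label{Hhat}\ee
The quantum parameters are
\be
q=e^{-\h},\qquad t_\alpha=q^{1/2}e^{-g_\alpha},
\label{qt}\ee
and $\h\to0$ with $g$ fixed. Let $U$ be the unitary operator sending the Hermite function with quantum numbers $(m_1,\dots,m_r)$ to the normalized Macdonald wave function of degree $\sum_jm_j\varpi_j$.

Our main result, Theorem 3.2, says that \emph{on every bounded range of actions $U$ is a Fourier integral operator quantizing a global duality symplectomorphism $\hat P\to P$.} The statement holds across the hyperplanes $z_j=0$, which are the points added in Ruijsenaars' completion. It determines the asymptotics of the polynomials in the whole regime $\h|\lambda|=O(1)$.

Two other asymptotic regimes were studied earlier. Ruijsenaars \cite{R02} and van Diejen \cite{vD} let the degree tend to infinity at fixed $q$ and $t$, and obtained sums of plane waves. Loris and Sasaki \cite{LS} treated Calogero and Sutherland eigenfunctions of fixed degree at strong coupling, which probe only the equilibrium. Our regime involves the full nonlinear action-angle map. The expected shape of the answer is familiar from the semiclassical theory of integrable systems \cite{VN,Re}. That theory starts from commuting pseudodifferential operators and a known Liouville fibration. Here the Hamiltonians are imaginary shifts with coefficients that become singular on the walls, and we construct the fibration in the course of the proof.

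The idea is to view one Lie algebra of operators in two ways, as difference operators on $Q$ and as band matrices in the degree. Each view gives a classical limit. Coherent states show that the two limits have the same points, which produces the duality map. A commutator argument of Beals and Melrose type (cf.~\cite{Al,Zw}) then identifies $U$.

Section 2 describes the two views and Section 3 states the results. Sections 4 and 5 contain the proofs, and Section 6 compares the outcome with \cite{FK}. Two explicit properties of the Hamiltonian are verified in Appendix A.

\section{Two forms of the quantum system}

\subsection{Recall of Macdonald theory}

Let $\Lambda$ be the weight lattice, $\Lambda^+$ the dominant cone and $e^\lambda(x)=e^{\ri(\lambda,x)}$. For a trigonometric polynomial $F$ we write $F[s]:=F(\ri\h s)$, so that $e^\lambda[s]=q^{(\lambda,s)}$. Define $k_\alpha$ by $t_\alpha=q^{k_\alpha}$, and put $\rho_k=\frac12\sum_{\alpha>0}k_\alpha\alpha$ and $\rho_k^\vee=\frac12\sum_{\alpha>0}k_\alpha\alpha^\vee$. For $\lambda=\sum_jm_j\varpi_j\in\Lambda^+$ set
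\be
(I_\lambda)_j=\h(m_j+\tfrac12),\qquad\hbox{so that}\qquad \h(\lambda+\rho_k)=\xi(I_\lambda).
\ee
The Macdonald polynomials $\Phi_\lambda\in\bR[\Lambda]^W$ are triangular with respect to the orbit sums and orthogonal for the weight
\be
\Delta=\prod_{\alpha\in R}\frac{(e^\alpha;q)_\infty}{(t_\alpha e^\alpha;q)_\infty}.
\ee
We normalize them by $\Phi_\lambda[\rho_k^\vee]=1$. The functions $\Psi_\lambda=\Delta^{1/2}\Phi_\lambda/N_\lambda$, with $N_\lambda=\|\Delta^{1/2}\Phi_\lambda\|$, form an orthonormal basis of $L^2(Q)$. We need the following results from \cite{M1,C1,C2,M2}; see also the formulas collected in \cite{vDE}.

\head{(M1)} Put $T_\nu u(x)=u(x+\ri\h\nu)$ and
\be
V_\nu=\prod_{(\alpha,\nu)>0}t_\alpha^{-(\alpha,\nu)/2}\frac{(t_\alpha e^\alpha;q)_{(\alpha,\nu)}}{(e^\alpha;q)_{(\alpha,\nu)}},
\qquad a_0=\sum_{\nu\in\cO}\bigl(q^{(\nu,\rho_k)}-V_\nu\bigr).
\label{V}\ee
Then $\bigl(a_0+\sum_{\nu\in\cO}V_\nu T_\nu\bigr)\Phi_\lambda=\hat H(I_\lambda)\Phi_\lambda$.

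\head{(M2)} Put $\lambda_\alpha=(\lambda,\alpha^\vee)$ and $\tau_\alpha=q^{(\rho_k,\alpha^\vee)}$. The coefficient $\ell_\lambda$ of $e^\lambda$ in $\Phi_\lambda$ and the norms are given by
\be
\ell_\lambda=\prod_{\alpha>0}t_\alpha^{\lambda_\alpha/2}\frac{(\tau_\alpha;q)_{\lambda_\alpha}}{(t_\alpha\tau_\alpha;q)_{\lambda_\alpha}},
\qquad
\frac{N_\lambda^2}{N_0^2}=\prod_{\alpha>0}t_\alpha^{\lambda_\alpha}\,\frac{1-\tau_\alpha}{1-\tau_\alpha q^{\lambda_\alpha}}\,
\frac{(q\tau_\alpha/t_\alpha;q)_{\lambda_\alpha}}{(t_\alpha\tau_\alpha;q)_{\lambda_\alpha}} .
\label{norm}\ee

\head{(M3)} The polynomials $\Phi^\vee_\mu$ of the root system $R^\vee$ satisfy $\Phi_\lambda[\mu+\rho_k^\vee]=\Phi_\mu^\vee[\lambda+\rho_k]$. For every $f\in\bC[\Lambda]^W$ they obey a difference equation with finitely many terms,
\be
\sum_{\nu\in\Lambda}u_\nu(s)\,\Phi_\mu^\vee[s+\nu]=f[\mu+\rho_k^\vee]\,\Phi_\mu^\vee[s].
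\label{dualeq}\ee
Each $u_\nu$ is a Laurent polynomial in $q$, $t_\alpha^{1/2}$ and $Y_\alpha=q^{(\alpha^\vee,s)}$, divided by a product of factors $1-q^lY_\alpha$ with $l\in\bZ$ and $\alpha>0$.

\subsection{The Hamiltonian on the alcove}

Let $\sH$ be the operator with $\sH\Psi_\lambda=\hat H(I_\lambda)\Psi_\lambda$. On the tube $Q+\ri\bR^r$ no $e^\alpha$ takes a value in $[0,\infty)$. Taking the principal logarithm of each factor therefore makes $\log\Delta$, and with it every $\Psi_\lambda$, holomorphic there.

\head{Proposition 2.1.} \emph{On the span of the $\Psi_\lambda$ one has
\be
\sH=a_0(x,\h)+\sum_{\nu\in\cO}a_\nu(x+\tfrac{\ri\h}2\nu,\h)\,T_\nu .
\label{Hq}\ee
The coefficients are holomorphic near $Q\times\{0\}$ and even in $\h$, and $H=\sum_{\nu\in\cO\cup\{0\}}a_\nu(x,0)e^{-(\nu,p)}$. The function $H$ is proper on $P$.}

\head{Proof.} By (M1), formula (\ref{Hq}) holds with $a_\nu(x+\frac{\ri\h}2\nu,\h)=V_\nu\,\Delta^{1/2}/T_\nu\Delta^{1/2}$. The definition of $\Delta$ gives $T_\nu\Delta/\Delta=V_\nu/T_\nu V_{-\nu}$. Writing $n=(\alpha,\nu)$, we obtain
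\be
a_\nu(x,\h)^2=\prod_{(\alpha,\nu)>0}\ \prod_{l=0}^{n-1}
\frac{\sin^2\frac{(\alpha,x)}2+\sinh^2\frac12\bigl(g_\alpha+(l-\frac{n-1}2)\h\bigr)}
{\sin^2\frac{(\alpha,x)}2+\sinh^2\frac12(l-\frac n2)\h}.
\ee
This is positive on $Q$, is even in $\h$, and equals $|v_\nu|^2$ at $\h=0$. The function $a_\nu$ is the positive square root, since it depends continuously on $t_\alpha\in(0,1]$ and equals $1$ at $t_\alpha=1$. At $\h=0$ we also have $V_\nu=v_\nu=\bar v_{-\nu}$, which gives (\ref{H}). The evenness of $a_0$ and the properness of $H$ are Lemmas A.1 and A.2. \QED

\subsection{The positions on the Fock space}

Identify $T^*\bR^r$ with $\hat P=\bC^r$ by $z_j=(y_j+\ri\eta_j)/\sqrt2=\sqrt{I_j}\,e^{-\ri\phi_j}$. On $L^2(\bR^r)$ put $\sZ_j=(y_j+\h\partial_{y_j})/\sqrt2$ and $\sI_j=\sZ_j^*\sZ_j+\h/2$. The real Hermite basis $h_\lambda$, $\lambda\in\Lambda^+$, satisfies $\sZ_jh_\lambda=\sqrt{\h m_j}\,h_{\lambda-\varpi_j}$ and $\sI h_\lambda=I_\lambda h_\lambda$.

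\head{Definition 2.1.} \emph{The Macdonald transform is the unitary map $U:L^2(\bR^r)\to L^2(Q)$ given by $Uh_\lambda=\Psi_\lambda$. Extending functions by zero, we also regard it as an isometry of $L^2(\bR^r)$. For an operator $A$ on the span of the $\Psi_\lambda$ we write $\hat A=U^*AU$.}

\medskip
For $\nu=\sum_j\nu_j\varpi_j$, let $\nu_\pm$ be the multi-indices with entries $\max(\pm\nu_j,0)$. Call a function of $(I,\h)$ \emph{regular} if it is real-analytic near $[0,\infty)^r\times\{0\}$.

\head{Proposition 2.2.} \emph{For $f\in\bC[\Lambda]^W$ there are finitely many regular functions $f_\nu$ such that, for small $\h$,
\be
U^*fU=\sum_\nu(\sZ^*)^{\nu_+}\sZ^{\nu_-}f_\nu(\sI,\h).
\label{Pieri}\ee
If $\mu$ is a maximal weight of $f$, then $f_\mu(I,0)\neq0$.}

\head{Proof.} At $s=\lambda+\rho_k$ we have $Y_\alpha=e^{-(\alpha^\vee,\xi(I_\lambda))}\leq e^{-\min g}$ for $\alpha>0$. Hence the $u_\nu$ are regular. Expand $f\Phi_\lambda=\sum_{\lambda'\in\Lambda^+}C_{\lambda'}\Phi_{\lambda'}$ and evaluate at $\mu+\rho_k^\vee$. By (M3),
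\be
\sum_{\lambda'\in\Lambda^+}C_{\lambda'}\Phi^\vee_\mu[\lambda'+\rho_k]=\sum_\nu u_\nu(\lambda+\rho_k)\Phi_\mu^\vee[\lambda+\nu+\rho_k],\qquad\forall\mu .
\ee
For generic $g$, distinct points of $\Lambda+\rho_k$ lie on distinct $W$-orbits, and so the corresponding evaluations of invariants are linearly independent. Thus $u_\nu(\lambda+\rho_k)$ equals $C_{\lambda+\nu}$ if $\lambda+\nu$ is dominant, and vanishes otherwise. By continuity the same holds for all $g$.

In particular $u_\nu$ vanishes when $0\le m_j<-\nu_j$, whatever the other $m_i\geq0$ are. These points are Zariski dense in the hypersurfaces $Y_{\alpha_j}=t_{\alpha_j}q^l$, $0\le l<-\nu_j$. It follows that
\be
u_\nu(\lambda+\rho_k)=(\hbox{regular})\cdot\prod_{\nu_j<0}\frac{(q;q)_{m_j}}{(q;q)_{m_j+\nu_j}} .
\label{udiv}\ee
Next consider (\ref{norm}). For a simple root, $\tau_\alpha=t_\alpha$. A positive root that is not simple is conjugate to a simple root in its support, and therefore $(\rho_g,\alpha^\vee)>g_\alpha$. Consequently
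\be
\frac{N^2_{\lambda+\nu}}{N^2_\lambda}=(\hbox{regular and positive})\cdot\prod_j\frac{(q;q)_{m_j+\nu_j}}{(q;q)_{m_j}} .
\label{ndiv}\ee
The coefficient of $\Psi_{\lambda+\nu}$ in $f\Psi_\lambda$ is $u_\nu N_{\lambda+\nu}/N_\lambda$. Since $(1-q^m)/(\h m)$ is a positive analytic function of $\h m$, equations (\ref{udiv}) and (\ref{ndiv}) give (\ref{Pieri}). Finally, $u_\mu$ is a non-zero constant times $\ell_\lambda/\ell_{\lambda+\mu}$, and by (\ref{norm}) this does not vanish at $\h=0$. \QED

\head{Definition 2.2.} \emph{The dual Hamiltonians are the real-analytic functions
\be
\hat f(z)=\sum_\nu\bar z^{\nu_+}z^{\nu_-}f_\nu(I(z),0),\qquad f\in\bC[\Lambda]^W,\quad z\in\hat P .
\ee}

\section{The duality map and its quantization}

We first fix the semiclassical terminology \cite{Zw}. By $\Op(a)$ we denote the Weyl quantization on $\bR^r$. The class $\cP$ consists of the operators $\Op(a)$ with $a\sim\sum_n\h^na_n$ supported in a fixed compact set, plus remainders whose kernels are $O(\h^\infty)$ in the Schwartz space. The microsupport of $C\in\cP$ is $\WF(C)$. The notation $A\equiv B$ means $\|A-B\|=O(\h^\infty)$. Besides the symbol calculus and elliptic regularity we use three standard facts.

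\head{(S1)} If $\chi(I,\h)$ is smooth and compactly supported, then $\chi(\sI,\h)\in\cP$, with Weyl symbol $\chi(I,\h)+O(\h^2)$ \cite{Ch}.

\head{(S2)} Let $G_s$ be a real, compactly supported, time-dependent Hamiltonian on $T^*\bR^r$ with time-one map $\Gamma$. Let $V$ be the time-one propagator of $\ri\h\partial_s-\Op(G_s)$. Then $V$ is a unitary Fourier integral operator, conjugation by $V$ preserves $\cP$, and $V^*\Op(a)V\equiv\Op(a\circ\Gamma+O(\h^2))$ \cite{BR,Zw}. We call $V$ a \emph{quantization} of $\Gamma$.

\head{(S3)} A symplectic embedding $\bR^{2r}\to\bR^{2r}$ agrees on any given bounded ball with such a map $\Gamma$ \cite[Appendix A]{Sch}.

\medskip
The first theorem supplies the canonical transformation that enters the main result.

\head{Theorem 3.1.} \emph{There is a unique symplectomorphism $\cR:P\to\hat P$ such that
\be
H=\hat H\circ I\circ\cR\qquad\hbox{and}\qquad f(x)=\hat f(\cR(x,p)),\quad\forall f\in\bC[\Lambda]^W .
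\label{dual}\ee
It is real-analytic.}

\medskip
From now on we write $\cS=\cR^{-1}$, and $\pi(z)\in Q$ denotes the base point of $\cS(z)$.

\head{Theorem 3.2.} \emph{Let $\chi\in C_c^\infty(\bR^r)$, and let $\bB\subset\hat P$ be an open ball about the origin that contains the support of $\chi\circ I$. Let $V$ be a quantization of any map $\Gamma$ that agrees with $\cS$ on $\bB$. Then there are real numbers $\gamma(\h)$ and an operator $\Op(b)\in\cP$, with $b\sim1+\h b_1+\h^2b_2+\dots$ near the support of $\chi\circ I$, such that
\be
U\chi(\sI)\equiv e^{\ri\gamma(\h)}\,V\,\Op(b)\,\chi(\sI).
\label{main}\ee
Moreover, for every $a\in C_c^\infty(P)$ the operator $U^*\Op(a)U$ agrees modulo $O(\h^\infty)$ with an element of $\cP$, and
\be
U^*\Op(a)U\equiv\Op\bigl(a\circ\cS+O(\h^2)\bigr).
\label{Egorov}\ee}

\head{Remark 3.1.} The factor $q^{1/2}$ in (\ref{qt}) is responsible for the leading term $1$ of $b$ and for the absence of a term of order $\h$ in (\ref{Egorov}).

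\medskip
To state the consequences for the polynomials, define $F\in C^\infty(\hat P)$ by
\be
dF=\cS^*(p\cdot dx)-\tfrac12(\eta\cdot dy-y\cdot d\eta)=\cS^*(p\cdot dx)-I\cdot d\phi,\qquad F(0)=0.
\label{F}\ee
Let $\Omega\subset(0,\infty)^r\times Q$ be the set of regular values of the proper map $z\mapsto(I(z),\pi(z))$. This set is open and has full measure, and each of its points has finitely many preimages.

\head{Theorem 3.3.} \emph{(i) For $a\in C_c^\infty(P)$ one has, uniformly in $\lambda\in\Lambda^+$,
\be
\langle\Psi_\lambda,\Op(a)\Psi_\lambda\rangle=\frac1{(2\pi)^r}\int_{[0,2\pi]^r}a(\cS(I_\lambda,\phi))\,d\phi+O(\h^2).
\ee
(ii) Uniformly for $(I_\lambda,x)$ in a compact subset of $\Omega$,
\be
\Psi_\lambda(x)=\frac{e^{\ri\gamma'(\h)}}{(2\pi)^{r/2}}\sum_{\phi:\ \pi(I_\lambda,\phi)=x}
\Bigl|\det\frac{\partial\pi}{\partial\phi}\Bigr|^{-1/2}
\epsilon\, e^{\frac\ri\h\left(F(I_\lambda,\phi)+I_\lambda\cdot\phi\right)}+O(\h).
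\label{PR}\ee
The sum runs over $\phi$ modulo $2\pi$. The Maslov factor $\epsilon$ is an eighth root of unity, locally constant in $(I,\phi)$, and the real number $\gamma'(\h)$ depends neither on $\lambda$ nor on $x$. Where the sum is empty, $\Psi_\lambda(x)=O(\h^\infty)$.\\
(iii) For $E\in\bR$, $x\in Q$ and $u,v\in\bR^r$,
\be
\lim_{\h\to0}\ \h^r\!\!\sum_{\hat H(I_\lambda)\le E}\!\!\Psi_\lambda(x+\h u)\overline{\Psi_\lambda(x+\h v)}
=\frac1{(2\pi)^r}\int_{H(x,p)\le E}e^{\ri(p,u-v)}\,dp .
\label{CD}\ee}

\head{Remark 3.2.} In rank one the right-hand side of (\ref{CD}) is the sine kernel. In general it is the Fourier transform of an explicit convex body. Formula (\ref{PR}) excludes the caustics and the degrees near the boundary of the dominant cone, while (\ref{main}) remains valid in both situations.

\section{Proof of Theorem 3.1}

For $M>0$ let $\cE_M$ be the span of the $\Psi_\lambda$ with $|I_\lambda|\le M$. Its dimension is $O(\h^{-r})$. We begin by showing that the imaginary shifts act on $\cE_M$ as pseudodifferential operators.

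\head{Lemma 4.1.} \emph{For every $M$ and every compact $K\subset Q$ there are $\delta,L>0$ such that, for small $\h$,
\be
\|u(\cdot+\ri y)\|_{L^2(K)}\le e^{L|y|/\h}\|u\|,\qquad\forall u\in\cE_M,\quad |y|\le\delta .
\label{strip}\ee}

\head{Proof.} Choose $\delta$ with $4\delta<{\rm dist}(K,\partial Q)$, and let $K_\bC$ be the complex $3\delta$-neighbourhood of $K$. On $K_\bC$ we have $|\log(1-se^\alpha)|\le{\rm const}\cdot s$ for $0\le s\le1$, whence $\log\Delta=O(1/\h)$. Let $\|u\|=1$. Then $\Delta^{-1/2}u$ is a trigonometric polynomial of degree $O(1/\h)$ whose $L^2$-norm on a small real cube is $e^{O(1/\h)}$. The Bernstein-Walsh inequality, applied in each variable, bounds it by $e^{O(1/\h)}$ on $K_\bC$. The same bound follows for $u$.

For a real unit vector $e$, the function $w\mapsto\log\|u(\cdot+we)\|_{L^2(K)}$ is subharmonic on the disc $|w|\le2\delta$. It is at most ${\rm const}/\h$ on the disc and at most $0$ on the real diameter. In the upper half-disc, the harmonic measure of the semicircle seen from $\ri s$ is $O(s)$. This proves (\ref{strip}). \QED

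\head{Lemma 4.2.} \emph{Put $\sfp=-\ri\h\partial_x$. Let $\psi,\psi_1\in C_c^\infty(Q)$ with $\psi_1=1$ near the support of $\psi$. Let $\kappa\in C_c^\infty(\bR^r)$ be equal to $1$ on a sufficiently large ball, depending only on $M$ and $\psi_1$. Then for each $\nu\in\bR^r$, uniformly for unit vectors $u\in\cE_M$,
\be
(1-\kappa(\sfp))\psi_1T_\nu u=O(\h^\infty),\qquad
\psi T_\nu u=\psi\,e^{-(\nu,\sfp)}\kappa(\sfp)\psi_1u+O(\h^\infty).
\label{shift}\ee
The first estimate holds in every Sobolev norm and the second in $L^2$.}

\head{Proof.} Apply Lemma 4.1 with $K={\rm supp}\,\psi_1$. For $|p|\ge L+1$ put $e=p/|p|$ and
\be
g_n(s)=\int\Bigl(\sum_{l=0}^n\frac{(-\ri s\,e\cdot\partial)^l\psi_1(x)}{l!}\Bigr)(T_\nu u)(x-\ri se)\,e^{-\ri(p,x-\ri se)/\h}\,dx,
\quad 0\le s\le\frac\delta2 .
\ee
By (\ref{strip}), $g_n(s)=O(e^{-(|p|-L)s/\h})$. In $g_n'(s)$ the sum telescopes after an integration by parts, leaving $g_n'(s)=O(s^ne^{-(|p|-L)s/\h})$. Hence $g_n(0)=O\bigl((\h/(|p|-L))^{n+1}\bigr)$ for every $n$. Since $g_n(0)$ is the Fourier transform of $\psi_1T_\nu u$, the first estimate follows.

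The function $u_s=\psi_1T_{s\nu}u$ satisfies $\partial_su_s=-(\nu,\sfp)u_s+w_s$, where $w_s$ is bounded in $L^2$ and supported in ${\rm supp}\,d\psi_1$. Therefore
\be
\psi\kappa(\sfp)u_1-\psi\kappa(\sfp)e^{-(\nu,\sfp)}u_0=\int_0^1\psi\,\kappa(\sfp)e^{-(1-s)(\nu,\sfp)}w_s\,ds .
\ee
The right-hand side is $O(\h^\infty)$ because $\psi$ and $w_s$ have disjoint supports. The first estimate allows us to replace $\kappa(\sfp)u_1$ by $u_1$. \QED

Let $f^1,\dots,f^{2r}$ be the real and imaginary parts of the fundamental orbit sums. Recall that the map ${\bf f}=(f^1,\dots,f^{2r})$ is injective on $\bar Q$ and is an embedding on $Q$. Let $\cL$ be the set of all iterated brackets $\frac\ri\h[\cdot,\cdot]$ of $\sH$ and the real-valued elements of $\bC[\Lambda]^W$, including these generators themselves. To an expression $A\in\cL$ we attach two functions. The function $\sigma(A)$ on $P$ is the corresponding iterated Poisson bracket of $H$ and the functions $f$. The function $\hat\sigma(A)$ on $\hat P$ is the same bracket of $\hat H\circ I$ and the functions $\hat f$.

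By Proposition 2.1, $A$ is a finite sum $\sum_\nu A_\nu(x,\h)T_\nu$ with coefficients holomorphic near $Q\times\{0\}$. Indeed, this form is preserved by $\frac\ri\h[\cdot,\cdot]$, and one has $\sigma(A)=\sum_\nu A_\nu(x,0)e^{-(\nu,p)}$. Lemma 4.2 gives
\be
\psi Au=A^\flat u+O(\h^\infty)\|u\|\quad(u\in\cE_M),\qquad
A^\flat:=\sum_\nu\psi A_\nu\,e^{-(\nu,\sfp)}\kappa(\sfp)\psi_1\in\cP .
\label{flat}\ee
The principal symbol of $A^\flat$ is $\sigma(A)$ wherever $\psi=\kappa=1$.

By Proposition 2.2, $\hat A$ changes $\lambda$ only by a bounded amount. Thus, if $\chi_1=1$ near ${\rm supp}\,\chi$, we have $[\hat A,\hat B]\chi(\sI)=[\hat A\chi_1(\sI),\hat B\chi_1(\sI)]\chi(\sI)$ for small $\h$. Using (S1), (\ref{Pieri}) and induction, we conclude that
\be
\hat A\chi(\sI)\in\cP\quad\hbox{has principal symbol}\quad\hat\sigma(A)\,\chi(I),\qquad\forall\chi\in C_c^\infty(\bR^r).
\label{hatsym}\ee

\head{Lemma 4.3.} \emph{There are $A_1,\dots,A_N\in\cL$ for which $(\sigma(A_1),\dots,\sigma(A_N)):P\to\bR^N$ is a real-analytic embedding.}

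\head{Proof.} Take the functions $f^j$, together with the brackets of $\sH$ with $n$ of them for $1\le n\le|\cO|$. Up to sign, the latter have the symbols
\be
\sum_{\nu\in\cO}|v_\nu(x)|\,e^{-(\nu,p)}\,(\nu,\nabla f^{j_1}(x))\cdots(\nu,\nabla f^{j_n}(x)).
\label{brackets}\ee
The $f^j$ determine $x$, and their gradients span $\bR^r$. Polynomials of degree at most $|\cO|$ without constant term can take arbitrary values on $\cO$. So the numbers $e^{-(\nu,p)}$, $\nu\in\cO$, are recovered from (\ref{brackets}) by a linear map depending analytically on $x$. They determine $p$, since $\cO$ spans $\bR^r$. \QED

\head{Lemma 4.4.} \emph{There is a continuous map $\pi:\hat P\to\bar Q$ with $\hat f=f\circ\pi$ for all $f\in\bC[\Lambda]^W$. If $\pi(z)\in Q$, there is a unique point $\cS(z)\in T^*_{\pi(z)}Q$ such that
\be
\sigma(A)(\cS(z))=\hat\sigma(A)(z),\qquad\forall A\in\cL .
\label{match}\ee}

\head{Proof.} Let $v_z$ be the Gaussian coherent state at $z$, and let $\chi=1$ near $I(z)$. The vector $u=U\chi(\sI)v_z$ lies in some $\cE_M$ and $\|u\|\to1$. By (\ref{hatsym}),
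\be
\|(A-\hat\sigma(A)(z))u\|\to0,\qquad\forall A\in\cL .
\label{approx}\ee
Taking $A=f$, we see that every weak limit of $|u|^2dx$ is a probability measure on $\bar Q$ supported where $f=\hat f(z)$ for all $f$. This set is therefore non-empty. It is a single point $\pi(z)$, which depends continuously on $z$, because ${\bf f}$ is injective on the compact set $\bar Q$.

Suppose that $\pi(z)\in Q$, and take $\psi=1$ near this point. By the first estimate in (\ref{shift}), no mass of $u$ escapes to infinite momentum. Any semiclassical defect measure of $u$ is then a probability measure on $T^*_{\pi(z)}Q$. By (\ref{flat}) and (\ref{approx}), every point of its support satisfies (\ref{match}). Uniqueness follows from Lemma 4.3. \QED

\head{Proof of Theorem 3.1:} The invariant $d=\prod_{\alpha\in R}(1-e^\alpha)$ vanishes in $\bar Q$ exactly on $\partial Q$. The real-analytic function $\hat d$ is not identically zero, by the last sentence of Proposition 2.2. Hence $\pi^{-1}(Q)=\{\hat d\neq0\}$ is open and dense in $\hat P$.

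Let $z\in\hat P$ be arbitrary, and choose $z_n\to z$ in this dense set. The values $H(\cS(z_n))=\hat H(I(z_n))$ are bounded and $H$ is proper, so the points $\pi(z_n)$ stay in a compact subset of $Q$. Thus $\pi(z)\in Q$, and $\cS$ is defined on the whole of $\hat P$. By Lemma 4.3 it is real-analytic.

Applied to $\frac\ri\h[A_i,A_j]$, equation (\ref{match}) says that $\cS$ preserves the Poisson brackets of the functions $\sigma(A_j)$. Their differentials span each cotangent space of $P$. So $\cS$ is a Poisson map between symplectic manifolds of equal dimension, which means that it is a local symplectomorphism. It is proper, since $H\circ\cS=\hat H\circ I$ is proper. A proper local diffeomorphism between connected manifolds is a covering, and $P$ is contractible. Therefore $\cS$ is a diffeomorphism, and $\cR=\cS^{-1}$ satisfies (\ref{dual}).

Conversely, the inverse of any symplectomorphism satisfying (\ref{dual}) obeys (\ref{match}). By Lemma 4.3 it equals $\cS$. \QED

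\section{Proofs of Theorems 3.2 and 3.3}

We write $\hat A^\flat=\hat A\chi_1(\sI)$. In each statement below, the cut-off $\chi_1$ and the cut-offs in (\ref{flat}) are taken equal to $1$ on sufficiently large compact sets. Operators on $\bR^r\times\bR^r$ act on Schwartz kernels. We choose the phase space coordinates so that $B\otimes C^t$, which sends the kernel of $X$ to that of $BXC$, has the product of the symbols of $B$ and $C$ as its symbol.

\head{Lemma 5.1.} \emph{Let $B,C\in\cP$, with $B=1$ microlocally near $\cS(\WF(C))$. Then
\be
A^\flat UC\equiv U\hat A^\flat C\quad(\forall A\in\cL),\qquad UC\equiv BUC .
\label{inter}\ee}

\head{Proof.} We first show that $\psi UC\equiv UC$ if $\psi=1$ near $\pi(\WF(C))$. For $x\in Q$, consider the functional $e_x(v)=(Uv)(x)$ on finite combinations of the $h_\lambda$. It annihilates the range of
\be
D_x=\sum_j\bigl(U^*f^jU-f^j(x)\bigr)^2 .
\ee
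The principal symbol of $D_x$ is $|{\bf f}(\pi(z))-{\bf f}(x)|^2$. It is bounded below on $\WF(C)$, uniformly over all $x\in Q$ with $\psi(x)\neq1$. For these $x$ a parametrix gives $\chi_1(\sI)C=D_x\chi_1(\sI)C_x+R_x$, with $\|R_x\|=O(\h^\infty)$ uniformly. The range of $R_x$ lies in $U^*\cE_M$ for some $M$. Hence
\be
\|e_x\chi_1(\sI)C\|^2\le O(\h^\infty)\sum_{|I_\lambda|\le M}|\Psi_\lambda(x)|^2 .
\ee
Integration over $x$ proves the claim, since $C\equiv\chi_1(\sI)C$.

The first relation in (\ref{inter}) now follows from $AU=U\hat A$ and (\ref{flat}). It says that $A^\flat\otimes1-1\otimes(\hat A^\flat)^t$ annihilates the kernel of $U$ microlocally. If $m\neq\cS(z)$, then by Lemma 4.3 one of these operators is elliptic at $(m,z)\in P\times\hat P$. Thus $B_2UC\equiv0$ whenever $B_2\in\cP$ has microsupport in $P\setminus\cS(\WF(C))$. By the claim and Lemma 4.2 we have $UC\equiv\kappa(\sfp)\psi UC$. The choice $B_2=(1-B)\kappa(\sfp)\psi$ gives the second relation. \QED

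Now fix $\chi$, $\bB$ and $V$ as in Theorem 3.2, and a smaller concentric open ball $\bB_0$ that still contains the support of $\chi\circ I$. Put $X=V^*U$ and $A_j'=V^*A_j^\flat V$. Let $C\in\cP$ with $\WF(C)\subset\bB$, and let $C'\in\cP$ equal $1$ microlocally near $\WF(C)$. By (S2) and Lemma 5.1,
\be
A_j'XC\equiv X\hat A_j^\flat C,\qquad XC\equiv C'XC .
\label{X}\ee
On $\bB$ the operators $A_j'$ and $\hat A_j^\flat$ have the same principal symbol $s_j=\hat\sigma(A_j)$. The map $(s_1,\dots,s_N)$ is an embedding.

\head{Lemma 5.2.} \emph{There is a symbol $b$, bounded with all its derivatives uniformly in $\h$, such that $XC\equiv\Op(b)C$ for all $C\in\cP$ with $\WF(C)\subset\bB_0$.}

\head{Proof.} Let $K_X$ be the kernel of $X$. Let $\cM$ be the set of families $EK_X+O(\h^\infty)$, where $E$ is an operator of class $\cP$ on $\bR^{2r}$ with microsupport in $\bB\times\bB$, and the remainder is measured in the Schwartz space. The Hilbert-Schmidt norm of $X\chi_1(\sI)$ is $O(\h^{-r/2})$. Hence every element of $\cM$ is $O(\h^{-r/2})$ in $L^2$.

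By (\ref{X}), the operators $L_j=A_j'\otimes1-1\otimes(\hat A_j^\flat)^t$ satisfy $EL_jK_X=O(\h^\infty)$. Their principal symbols $s_j(z)-s_j(z')$ generate the ideal of smooth functions on $\bB\times\bB$ that vanish on the diagonal. Let $D$ be one of the operators $y_l-y_l'$ or $\ri\h(\partial_{y_l}+\partial_{y_l'})$. Its symbol vanishes on the diagonal, and so
\be
DE=\sum_jE_jL_j+\h E_0
\ee
with $E_0,\dots,E_N$ of the same type as $E$. This shows that $\h^{-1}D$ maps $\cM$ into itself.

The passage from kernels to Weyl symbols multiplies $L^2$-norms by $(2\pi\h)^{r/2}$. It turns the operators $\h^{-1}D$ into the partial derivatives, up to factors $\pm\ri$. Thus the symbol of an element of $\cM$ has all derivatives bounded in $L^2$, and hence in $L^\infty$.

Choose $C_0\in\cP$ equal to $1$ microlocally near $\bar\bB_0$, and $C'\in\cP$ equal to $1$ near $\WF(C_0)$, both with microsupport in $\bB$. The kernel of $C'XC_0$ belongs to $\cM$. By (\ref{X}), its symbol $b$ has the required property. \QED

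\head{Lemma 5.3.} \emph{For suitable real $\gamma(\h)$, the symbol $e^{-\ri\gamma}b$ has an expansion $e^{\ri\theta}+\h b_1+\h^2b_2+\dots$ in $C^\infty(\bB_0)$, where $\theta$ is real and $\theta(0)=0$.}

\head{Proof.} Since $X$ is an isometry, $\bar b\,\#\,b=1+O(\h^\infty)$ on $\bB_0$, where $\#$ is the Moyal product. In particular $|b|=1+O(\h)$. We multiply $b$ by the phase factor $e^{-\ri\gamma}$ that makes $b(0)$ positive.

Expand the first relation in (\ref{X}) by the Moyal formula. The terms of order zero cancel. The terms of order $\h$ consist of $-\ri\{s_j,b\}$ and a fixed function times $b$. The Hamiltonian vector fields of the $s_j$ span every tangent space, so we can solve for $db$:
\be
db-\beta b\sim\sum_{n\ge1}\h^nD_nb .
\label{transport}\ee
Here the one-form $\beta$ and the differential operators $D_n$ do not depend on $\h$.

Suppose that $b$ has an expansion modulo $O(\h^n)$ in $C^\infty(\bB_0)$. For $n=0$ this is Lemma 5.2. By (\ref{transport}), $db-\beta b$ has an expansion modulo $O(\h^{n+1})$. The relations $\bar b\,\#\,b=1+O(\h^\infty)$ and $b(0)>0$ give such an expansion for $b(0)$ as well. Integrating along the rays from the origin, we obtain one for $b$. The leading term has modulus one and equals $1$ at the origin. \QED

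\head{Proof of Theorem 3.2:} Let $b$ now denote the normalized symbol. Lemmas 5.2 and 5.3 give (\ref{main}) with leading term $e^{\ri\theta}$, after cutting $b$ off inside $\bB_0$.

On $\bB_0$ the operator $\Op(b)$ is microlocally unitary. Multiplying $XC\equiv e^{\ri\gamma}\Op(b)C$ by $X^*$, replacing $C$ by $\Op(b)^*C^*$ and taking adjoints, we find $CX\equiv e^{\ri\gamma}C\,\Op(b)$ whenever $\WF(C)\subset\bB_0$. For $a\in C_c^\infty(\cS(\bB_0))$ we apply this to $C=V^*\Op(a)V$. By (S2), the result is
\be
U^*\Op(a)U\equiv\Op(b)^*C\,\Op(b)\equiv\Op\bigl(a\circ\cS+\h\{a\circ\cS,\theta\}+O(\h^2)\bigr).
\label{preEg}\ee
The ball $\bB_0$ can be taken arbitrarily large. It therefore only remains to show that $\theta=0$.

The Weyl symbol of $a_\nu(x+\frac{\ri\h}2\nu,\h)e^{-(\nu,\sfp)}$ is $a_\nu(x,\h)e^{-(\nu,p)}+O(\h^2)$. Since all coefficients in (\ref{Hq}) are even in $\h$, the symbol of $\sH^\flat$ is $H+O(\h^2)$ where the cut-offs equal $1$. By (S1) and (S2), both $V^*\sH^\flat V$ and $\hat H(\sI)\chi_1(\sI)$ have the symbol $\hat H(I)+O(\h^2)$ on $\bB$. The term of order $\h$ in their intertwining relation reads $\{\hat H\circ I,\theta\}=0$. The Hessian of $\hat H$ is positive definite by (\ref{Hhat}). So the tori on which the flow has dense orbits form a dense set, and $\theta$ is constant on every torus. In particular $\theta(\bar z)=\theta(z)$.

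Let $w_0$ be the longest element of $W$. The map $\iota=-w_0$ preserves $Q$. Since $\Phi_\lambda$ has real coefficients, $\overline{\Psi_\lambda(\iota x)}=\Psi_\lambda(x)$. Thus $U$ intertwines $v\mapsto\bar v$ with $u\mapsto\bar u\circ\iota$. On real symbols these antiunitary maps act by $z\mapsto\bar z$ and by $\tau(x,p)=(\iota x,-\iota p)$, respectively. Denote the symbol on the right of (\ref{preEg}) by $\hat a$. For real $a$ we then have
\be
\widehat{a\circ\tau}(z)=\hat a(\bar z)+O(\h^\infty).
\label{rev}\ee
At order zero this gives $\tau(\cS(z))=\cS(\bar z)$. The map $z\mapsto\bar z$ reverses Poisson brackets and preserves $\theta$. At order $\h$, equation (\ref{rev}) therefore becomes $-\{a\circ\cS,\theta\}(\bar z)=\{a\circ\cS,\theta\}(\bar z)$. As $a$ is arbitrary, $\theta$ is constant, and so $\theta=\theta(0)=0$. \QED

\head{Proof of Theorem 3.3:} (i) By (\ref{Egorov}), the left-hand side is $\langle h_\lambda,\Op(a\circ\cS)h_\lambda\rangle+O(\h^2)$. The flows of the $\sI_j$ rotate Weyl symbols exactly and preserve $h_\lambda$ up to a phase. We may thus replace $a\circ\cS$ by its torus average. By Whitney's theorem on even functions this average is a smooth function of $I$, and (S1) finishes the proof.

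(ii) For $I_\lambda$ in a compact subset of $(0,\infty)^r$, the Hermite function $h_\lambda$ is, uniformly, a Lagrangian state on the torus $I=I_\lambda$. It has phase $\frac12y\cdot\eta+I_\lambda\cdot\phi$ and half-density $(2\pi)^{-r/2}|d\phi|^{1/2}$. The operator $\Op(b)$ changes the amplitude by $O(\h)$. The propagator $V$ transports the Lagrangian and the half-density by $\cS$, and adds to the phase a primitive of $\cS^*(p\cdot dx)-\eta\cdot dy$ that does not depend on $\lambda$ \cite{MF}. By (\ref{F}), the new phase is $F+I_\lambda\cdot\phi$ up to a constant, which we absorb in $\gamma'$. Over a regular value of the projection, such a state is the sum displayed in (\ref{PR}). The remainder in (\ref{main}) is $O(\h^\infty)$ in $L^2$. It is also locally uniformly $O(\h^\infty)$, because by Lemma 4.2 both sides have bounded momentum.

(iii) For $\chi\in C_c^\infty(\bR^r)$, Theorem 3.2 gives $U\chi(\sI)U^*\equiv\Op(\chi\circ I\circ\cR+O(\h))$. As in (ii), the kernel of the remainder is locally uniformly $O(\h^\infty)$. This proves the analogue of (\ref{CD}) in which the sharp cut-off is replaced by $\chi$.

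Choose smooth functions $\chi_-\le1_{\hat H\le E}\le\chi_+$ of $\hat H$ that differ only where $|\hat H-E|<\varepsilon$. By the Cauchy-Schwarz inequality, the error made by using $\chi_-$ is bounded by the diagonal values of the kernel belonging to $\chi_+-\chi_-$. In the limit $\h\to0$ it is thus at most the volume of $\{p:|H(x,p)-E|<\varepsilon\}$. This volume tends to zero with $\varepsilon$, since $H$ is proper and strictly convex in $p$. \QED

\section{Discussion}

Our results can be summarized by the diagram
\be
\begin{array}{ccc}
C_c^\infty(P)&\stackrel{\Op}{\longrightarrow}&\hbox{operators on }L^2(Q)\\[4pt]
{\scriptstyle\cS^*}\downarrow\ &&\downarrow{\scriptstyle\,U^*(\cdot)U}\\[4pt]
C_c^\infty(\hat P)&\stackrel{\Op}{\longrightarrow}&\hbox{operators on }L^2(\bR^r)
\end{array}
\ee
which commutes up to $O(\h^2)$. Its left arrow is the classical duality and its right arrow is the quantum one.

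To compare with \cite{R95,FK}, let $f$ be the orbit sum of a minuscule weight $\mu$. The explicit Pieri formula \cite{vDE} and (\ref{norm}) give
\be
\hat f=\sum_{\nu\in W\mu}e^{\ri\sum_j\nu_j\phi_j}\prod_{(\alpha^\vee,\nu)=1}
\Bigl[1-\frac{\sinh^2(g_\alpha/2)}{\sinh^2((\alpha^\vee,\xi)/2)}\Bigr]^{1/2}.
\ee
For $A_{n-1}$ all fundamental weights are minuscule, and these functions are the spectral invariants of the dual Lax matrix. Our $x$, $\xi$ and $g$ correspond to $2q$, $2\hat p$ and $|x|$ in \cite{FK}. By the uniqueness in Theorem 3.1, $\cR$ is then Ruijsenaars' map with the center of mass removed, up to the normalization of the coordinates.

The completion of the dual phase space acquires a simple quantum meaning. In the norm formula (\ref{norm}) only the simple roots produce the factorials $(q;q)_{m_j}$. These factorials convert the shifts of the degree into creation and annihilation operators, and the phase space of $r$ oscillators is $\bC^r$. The symplectic property of the duality map, which \cite{FK} deduces from the reduction, follows here from the fact that $U$ preserves commutators.

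We finish with the limits of what has been proved. We have not constructed a quantum version of the reduction of \cite{FK}, nor a reduction for the exceptional root systems. The constants in our estimates depend on the rank, the couplings and the bound on $\h|\lambda|$. Uniformity for $\h|\lambda|\to\infty$ would join (\ref{PR}) to the asymptotics of \cite{R02,vD}. The twisted Macdonald polynomials and the Koornwinder polynomials were not treated, although the proofs in Sections 4 and 5 use little beyond Propositions 2.1 and 2.2. In the elliptic case we have no substitute for Proposition 2.2.

\appendix

\section{Two properties of the Hamiltonian}

We use the following observation twice. Each component of the divisor $e^\alpha=1$ in the complex torus with character lattice $\Lambda$ is fixed pointwise by the reflection $s_\alpha$. Hence a $W$-invariant rational function cannot have a simple pole along it.

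Note also that if $\alpha$ is long and $\nu=\alpha^\vee$, then $(\beta,\nu)\in\{0,\pm1\}$ for all roots $\beta\neq\pm\alpha$. The roots with $(\beta,\nu)=1$ fall into pairs $\{\beta,\alpha-\beta\}$, where $\alpha-\beta=-s_\alpha\beta$.

\head{Lemma A.1.} \emph{At fixed $g$, the function $a_0$ in (\ref{V}) is even in $\h$.}

\head{Proof.} The substitution $\h\to-\h$ acts as $(q,t_\beta)\to(q^{-1},t_\beta/q)$. We denote it by a prime. By the observation above, $a_0$ and $a_0'$ have poles only along the divisors $qe^\alpha=1$ with $\alpha$ long. These poles are simple, and come from $V_\nu$ and $V'_{-\nu}$, respectively, where $\nu=\alpha^\vee$.

We compare $(1-qe^\alpha)V_\nu$ and $(1-qe^\alpha)V'_{-\nu}$ on such a divisor. In both, the factors belonging to the root $\pm\alpha$ multiply to
\be
\frac{(1-t_\alpha)(1-t_\alpha/q)}{t_\alpha(1-q^{-1})}.
\ee
Put $w=e^\beta$, so that $e^{\alpha-\beta}=1/(qw)$. In both expressions the pair $\pm\{\beta,\alpha-\beta\}$ contributes
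\be
\frac{(1-t_\beta w)(1-t_\beta/(qw))}{t_\beta(1-w)(1-1/(qw))} .
\ee
The residues agree, and hence $a_0-a_0'\in\bC[\Lambda]^W$. When $e^\alpha\to0$ for all $\alpha>0$, we have $V_\nu\to q^{-(\nu,\rho_k)}$, so both $a_0$ and $a_0'$ tend to zero. An invariant Laurent polynomial with this limit vanishes. \QED

\head{Lemma A.2.} \emph{The sets $\{H\le E\}\subset P$ are compact.}

\head{Proof.} All $|c_\alpha|$ are at least $1$, and each term $|v_\nu|\cosh(\nu,p)-\Re\,v_\nu$ in (\ref{H}) is at least $\cosh(\nu,p)-1\geq0$. So $p$ is bounded when $H$ is bounded. It remains to show that $H\to\infty$, uniformly in $p$, as $x\to x_0\in\partial Q$. Put $R_0=\{\beta\in R\mid(\beta,x_0)\in2\pi\bZ\}$.

Suppose first that $R_0$ contains no long root. Near $x_0$ the invariant function $\sum_\nu v_\nu$ has at most simple poles, and is therefore regular. On the other hand $|v_\nu|\to\infty$ for any $\nu\in\cO$ that is not orthogonal to $R_0$. Hence $H\to\infty$.

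Suppose next that $R_0$ contains a long root. Near $x_0$ the alcove coincides with a translated Weyl chamber of $R_0$, and one of the simple roots $\alpha$ of this chamber is long. Take $\nu=\alpha^\vee$. Then $|c_\alpha^2|\to\infty$ and $\arg c_\alpha^2\to\pi$. We claim that $\arg(c_\beta c_{\alpha-\beta})\to0$ for each pair with $(\beta,\nu)=1$. If $\beta\notin R_0$, the two factors tend to non-zero complex conjugate limits. If $\beta\in R_0$, the roots $\beta$ and $-s_\alpha\beta$ have opposite signs on the chamber, so the two arguments tend to $\pi/2$ and $-\pi/2$. It follows that $\arg v_\nu\to\pi$ and $|v_\nu|-\Re\,v_\nu\to\infty$. \QED

\end{document}
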